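\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Two-sided exponential inequalities]{Exponential inequalities on the line and in Gauss space: two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the exponential Hardy-type inequality on the line, for general weights and Young functions, and find its best constant up to a universal additive error. More generally, we determine up to a universal factor the largest exponential moment allowed by a given gradient integral. For the Gaussian measure we obtain the exact order of growth of the constant in the Moser-type inequality of Cianchi, Musil and Pick, in the whole range $0<\beta\le2$. For $\beta<2$ the growth is polynomial, with a transition at $\beta=1$. The earlier bound of Barki, Bobkov, Bou Dagher and Roberto was stretched exponential and required $\beta>\sqrt5-1$. We also find a critical Young function for the Poisson measure, with its sharp coefficient.
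\end{abstract}

\maketitle

\section{Introduction}

This paper is about the exact size of the exponential moments of a function whose gradient is controlled by an integral. The model case is the standard Gaussian measure $\gamma_n$ on $\R^n$. We write $\gamma=\gamma_1$ and denote its density by $\varphi$. Bobkov and G\"otze \cite{BG} deduced from the logarithmic Sobolev inequality that, for $f$ of mean zero,
\[
\int e^f d\gamma_n\le\Big(\int e^{\alpha|\nabla f|^2}d\gamma_n\Big)^{\frac1{2\alpha-1}},\qquad \alpha>\tfrac12 .
\]
At the endpoint $\alpha=\frac12$, Ivanisvili and Russell \cite{IR} turned an observation of Talagrand into the estimate
\begin{equation}\label{eq:IR}
\log\int e^f d\gamma_n\le10\int\frac{e^{|\nabla f|^2/2}}{1+|\nabla f|}\,d\gamma_n .
\end{equation}

Other powers of the gradient were studied by Cianchi, Musil and Pick \cite{CMP,CMP2}. For $\beta>0$ put
\[
p=\frac{2\beta}{\beta+2},\qquad \kappa=\frac1{\sqrt2}+\frac{\sqrt2}{\beta},
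\]
and consider
\begin{equation}\label{eq:CMP}
C_\beta(M)=\sup\Big\{\int e^{|f|^p}d\gamma_n:\ \int f\,d\gamma_n=0,\ \int e^{(|\nabla f|/\kappa)^\beta}d\gamma_n\le M\Big\}.
\end{equation}
By \cite[Theorem 1.1]{CMP}, this is finite for all $M>1$ exactly when $0<\beta\le2$, and $\kappa$ cannot be increased. That theorem does not say how $C_\beta(M)$ grows.

Barki, Bobkov, Bou Dagher and Roberto \cite{BBBR} viewed these results as instances of the problem of finding the pairs $(F,G)$ for which
\begin{equation}\label{eq:FG}
\int e^f d\mu\le F\Big(\int G(|\nabla f|)\,d\mu\Big)\qquad\text{whenever }\int f\,d\mu=0 .
\end{equation}
They recovered \eqref{eq:IR}, with another constant, from an exponential Hardy-type inequality \cite[Theorem 4.1]{BBBR},
\begin{equation}\label{eq:hardy}
\log\int_0^\infty e^f d\gamma\le A+\int_0^\infty G(|f'|)\,d\gamma,\qquad f(0)=0,
\end{equation}
where $G(t)=\sqrt{2\pi}\,e^{t^2/2}(1+t^2/2)^{-1/2}$. Their proof, based on Young's inequality, works as soon as
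\begin{equation}\label{eq:suff}
\int_0^\infty e^{\Psi}d\gamma<\infty,\qquad \Psi(x)=\int_0^xG^*(1/\varphi)\,d\gamma ,
\end{equation}
$G^*$ being the Legendre transform of $G$. The same method gave a quantitative form of the theorem of Cianchi, Musil and Pick. Let $H_\beta(M)$ be the half-line analogue of \eqref{eq:CMP}, in which $n=1$, the two exponential integrals are taken over $[0,\infty)$, and the normalization is $f(0)=0$. Then \cite[Theorem 4.4]{BBBR} states that
\begin{equation}\label{eq:old}
\log H_\beta(M)\le(\sqrt{2\pi}\,M)^p+c_\beta,\qquad \sqrt5-1<\beta<2 .
\end{equation}

Our purpose is to replace these upper bounds by two-sided ones.

First, we give a necessary and sufficient condition for \eqref{eq:hardy}, with general weights, Young function and normalization (Theorem \ref{th:crit}). One has to integrate $e^\Psi$ only over the intervals of unit mass for an explicit measure $\sigma$, and this gives the best constant $A$ up to an additive error $1+\log3$. We then treat the nonlinear problem \eqref{eq:FG} on the line. For strictly convex $G$, the best $F$ is obtained up to a universal factor by testing on an explicit family of functions with finitely many parameters (Theorem \ref{th:test}). For $\gamma_n$ both results hold in every dimension, and the criterion becomes a dyadic version of \eqref{eq:suff} (Theorem \ref{th:dyadic}).

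These statements are in the spirit of Muckenhoupt's criterion \cite{Mu} for Hardy's inequality. The Orlicz versions of that criterion, see for instance \cite{BK}, allow an unspecified constant inside the Young function, so they cannot decide a critical inequality such as \eqref{eq:IR}. For power functions $G$, Lebesgue measure on the right and an exponential weight on the left, the sharp analogue of \eqref{eq:hardy} is known from the work of Carleson and Chang \cite{CC} and of Li and Zhu \cite{LZ}.

Second, we find the order of $C_\beta(M)$ and $H_\beta(M)$, up to factors depending only on $\beta$, for all $\beta\in(0,2]$ (Theorem \ref{th:moser}). In particular, for every $\beta<2$ the term $M^p$ in \eqref{eq:old} can be replaced by a multiple of $\log M$. The best multiple is $2/(2-\beta)$ when $\beta\ge1$ and is strictly larger when $\beta<1$. At the endpoint, $\log C_2(M)\sim\frac12\log^2M$.

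The last section applies the criterion to the Poisson measure and sharpens \cite[Theorem 5.2]{BBBR}.

\section{Reduction to the half-line}\label{sec:red}

We begin with notation and two reductions. Functions are weakly differentiable on $\R^n$ and locally absolutely continuous on the line. A \emph{Young function} is an even convex function $G:\R\to[0,\infty)$ with $G(0)=0$ and $G(t)/t\to\infty$ as $t\to\infty$. We put $G^*(y)=\sup_t\{ty-G(t)\}$ and let $\xi(y)$ be the maximizer of least absolute value. The function $\xi$ is odd and non-decreasing, and
\begin{equation}\label{eq:xi}
G(\xi(y))\le y\,\xi(y)\le G^*(2y).
\end{equation}
We write $X\asymp Y$ if $X/Y$ stays between two positive constants.

We use Ehrhard's rearrangement inequality in the following form (\cite{E}, see also \cite[Proposition 2.1]{CMP2}). If $G$ is a Young function and $\int G(|\nabla f|)\,d\gamma_n<\infty$, there is a non-decreasing, locally absolutely continuous $f^*$ on $\R$ whose law under $\gamma$ is that of $f$ under $\gamma_n$, and
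\begin{equation}\label{eq:ehr}
\int G({f^*}')\,d\gamma\le\int G(|\nabla f|)\,d\gamma_n .
\end{equation}
If $f$ has median zero, then $f^*(0)=0$.

The passage to the half-line costs only a factor $4$; compare \cite[Lemma 2.7]{BBBR}.

\begin{lem}\label{lem:half}
Let $f:\R\to\R$ satisfy $\int f\,d\gamma=0$ or $f(0)=0$, and put
\[
g(x)=\int_0^x\max(|f'(t)|,|f'(-t)|)\,dt,\qquad x\ge0 .
\]
If $G,\Phi:[0,\infty)\to[0,\infty)$ are non-decreasing and $\Phi$ is convex, then
\[
\int_0^\infty G(g')\,d\gamma\le\int G(|f'|)\,d\gamma,\qquad \int\Phi(|f|)\,d\gamma\le4\int_0^\infty\Phi(g)\,d\gamma .
\]
\end{lem}

\begin{proof}
Only the second inequality for $f$ of mean zero needs an argument. For all $x,z\in\R$,
\[
\Big|f(x)-\frac{f(z)+f(-z)}2\Big|\le\frac{|g(|x|)-g(|z|)|+g(|x|)+g(|z|)}2=\max\big(g(|x|),g(|z|)\big).
\]
Integrating in $z$ and using Jensen's inequality, we get $\Phi(|f(x)|)\le\Phi(g(|x|))+\int\Phi(g(|z|))\,d\gamma(z)$. It remains to integrate in $x$.
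\end{proof}

\section{Exponential Hardy-type inequalities with general weights}\label{sec:gen}

Fix a non-zero finite Borel measure $\mu$ on $\R$, a Young function $G$, and a positive Borel weight $v$ such that $v$ and $1/v$ are locally bounded. Write
\[
E_I(f)=\int_IG(f')\,v\,dt,\qquad E(f)=E_\R(f).
\]
The normalization is given by a probability measure $\omega$: we let $\mathcal C$ be the class of $f$ with $E(f)<\infty$ and $\int f\,d\omega=0$. Put $T(t)=\omega((t,\infty))$. To ensure that the normalization makes sense, we assume that
\begin{equation}\label{eq:H}
\int G^*\Big(\frac{r\min(T,1-T)}{v}\Big)v\,dt<\infty\qquad\text{for all }r>0 .
\end{equation}
This always holds in the Hardy case $\omega=\delta_0$. In the case $\omega=\mu=v\,dt$ of \eqref{eq:FG}, it holds for every $G$ if $\min(T,1-T)/v$ is bounded, as it is for $\gamma$.

By \eqref{eq:H} and Young's inequality, $\int|\one_{t<x}-T(t)|\,|f'(t)|\,dt<\infty$ when $E(f)<\infty$. By Fubini's theorem such an $f$ is $\omega$-integrable, and
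\begin{equation}\label{eq:rep}
f(x)=\int(\one_{t<x}-T(t))f'(t)\,dt,\qquad f\in\mathcal C .
\end{equation}

\subsection{A necessary and sufficient condition}

For $r\in\{0,\frac12,1\}$ let $k_r=v\,G^*((r-T)/v)$, and define
\[
\Psi(x)=\int_{-\infty}^xk_1\,dt+\int_x^\infty k_0\,dt,\qquad d\sigma=(k_0+k_1-2k_{1/2})\,dt .
\]
The function $\Psi$ is finite and continuous, and $\sigma\ge0$ because $G^*$ is convex. If $\omega=\delta_0$, then on $[0,\infty)$
\begin{equation}\label{eq:hardycase}
\Psi(x)=\int_0^xG^*\Big(\frac1v\Big)v\,dt,\qquad d\sigma=\Big[G^*\Big(\frac1v\Big)-2G^*\Big(\frac1{2v}\Big)\Big]v\,dt .
\end{equation}

\begin{thm}\label{th:crit}
Let $A\in(-\infty,\infty]$ be the best constant in
\[
\log\int e^f d\mu\le A+E(f),\qquad f\in\mathcal C,
\]
and let $B$ be the supremum of $\int_Ie^\Psi d\mu$ over the compact intervals $I$ with $\sigma(I)\le1$. Then
\[
\log B-1\le A\le\log B+\log3 .
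\]
\end{thm}

\begin{remark}
The pointwise bound $f\le E(f)+\Psi$ is the dual argument of \cite{BBBR}. We use in addition that it cannot be nearly an equality at two points that are far apart for $\sigma$. The idea of measuring the sublevel sets of such a deficit goes back to Garsia's argument for Moser's inequality, see \cite{A}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:crit}]
For $f\in\mathcal C$ put $d_r=k_r-(r-T)f'+vG(f')$. Then $d_r\ge0$, with equality where $f'=\xi((r-T)/v)$. By \eqref{eq:rep},
\[
f(x)-E(f)=\Psi(x)-D(x),\qquad D(x)=\int_{-\infty}^xd_1\,dt+\int_x^\infty d_0\,dt .
\]
Moreover,
\begin{equation}\label{eq:key}
(d_0+d_1)\,dt=d\sigma+2d_{1/2}\,dt .
\end{equation}
Hence $D(a)+D(b)\ge\sigma([a,b])$ for $a\le b$. Every bounded subset of $\{D\le s\}$ is therefore covered by at most $2s+1$ compact intervals of $\sigma$-measure at most $1$. It follows that
\[
e^{-E(f)}\int e^fd\mu=\int_0^\infty e^{-s}\int_{\{D\le s\}}e^\Psi d\mu\,ds\le B\int_0^\infty(2s+1)e^{-s}ds=3B .
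\]

Conversely, let $I=[a,b]$ with $\sigma(I)\le1$. Define $f_I\in\mathcal C$ by
\begin{equation}\label{eq:fI}
f_I'=\xi\Big(\frac{\one_{(-\infty,a)}+\frac12\one_I-T}{v}\Big).
\end{equation}
Here $E(f_I)<\infty$ by \eqref{eq:xi} and \eqref{eq:H}. For this function, $d_1=0$ to the left of $I$, $d_{1/2}=0$ on $I$, and $d_0=0$ to the right of $I$. By \eqref{eq:key}, $D\le\sigma(I)\le1$ on $I$. Thus
\begin{equation}\label{eq:low}
e^{-E(f_I)}\int e^{f_I}d\mu\ge e^{-1}\int_Ie^\Psi d\mu ,
\end{equation}
which gives the lower bound.
\end{proof}

\subsection{The best function $F$ in \eqref{eq:FG}}

Theorem \ref{th:crit} deals with the case where $\log F$ is affine. In general, the smallest admissible non-decreasing $F$ is
\[
S(M)=\sup\Big\{\int e^fd\mu:\ f\in\mathcal C,\ E(f)\le M\Big\}.
\]
Call $h\in\mathcal C$ a \emph{test function} if, for some $a\le b$, some $r,r'\ge0$ and some $\alpha\in\{0,\frac12,1\}$,
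\[
h'=\xi\Big(r\,\frac{\one_{t<a}-T}{v}\Big)\ \text{ outside }[a,b],\qquad h'=\xi\Big(r'\,\frac{\alpha-T}{v}\Big)\ \text{ on }[a,b].
\]
These functions do not depend on $\mu$. They play the role of Moser's broken lines \cite{Mo}. Let $S_0(M)$ be the supremum of $\int e^hd\mu$ over the test functions with $E(h)\le M$.

\begin{thm}\label{th:test}
If $G$ is strictly convex, then for every $M>0$
\[
\log S_0(M)\le\log S(M)\le\log S_0(M)+38 .
\]
\end{thm}

By \eqref{eq:ehr}, the best $F$ for $\gamma_n$ does not depend on $n$. So the theorem determines it up to a universal factor in every dimension.

\begin{proof}
The first inequality is trivial. For the second, by monotone convergence we may assume that $\mu$ has compact support. Then $S=S(M)$ is finite, since $f\le E(f)+\Psi$. Choose $f\in\mathcal C$ with $E(f)\le M$ and $\int e^fd\mu>8S/9$. After multiplying $f$ by a number close to $1$, we may assume $E(f)<M$.

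Let $x_0$ be a median of $\omega$. The problem is invariant under reflection of the line, which changes $\alpha$ into $1-\alpha$. We may therefore assume that $\int_{[x_0,\infty)}e^fd\mu\ge4S/9$. Taking quartiles, we find $x_0\le x_1\le\dots\le x_4$ with
\[
\int_{I_j}e^fd\mu\ge S/9,\qquad I_j=[x_{j-1},x_j],\quad j=1,\dots,4 .
\]
On these intervals $T\le\frac12$.

We first optimize outside $I_j$. Put $w_j=\one_{t<x_j}-T$ on $I_j^c$. By Lemma \ref{lem:lin} below, some function $\xi(r_jw_j/v)$ maximizes $\int_{I_j^c}w_ju\,dt$ subject to $\int_{I_j^c}G(u)v\,dt\le M-E_{I_j}(f)$. Let $g_j\in\mathcal C$ have this derivative on $I_j^c$ and the derivative $f'$ on $I_j$. By \eqref{eq:rep}, on $I_j$ the difference $g_j-f$ equals the constant
\[
D_j=\int_{I_j^c}w_j(g_j'-f')\,dt\ge0 .
\]
Since $E(g_j)\le M$, we have $e^{D_j}S/9\le S$, that is, $D_j\le\log9$.

If $x_0=x_1$, then $g_1$ is a test function and $S_0(M)\ge S/9$. Assume $x_0<x_1$, and let $j\in\{2,4\}$. Then $w_j\ge\frac12$ on $(x_0,x_1)$, so the lemma gives $r_j>0$ and $E(g_j)=M$. With $\lambda_j=1/r_j$,
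\begin{equation}\label{eq:def}
\int_{I_j^c}\sup_{s\in\R}\big\{w_j(s-f')-\lambda_jv\,(G(s)-G(f'))\big\}\,dt=D_j-\lambda_j(M-E(f))\le\log9,
\end{equation}
because the supremum is attained at $s=g_j'$. The integrand is non-negative.

If $\lambda_4\le2\lambda_2$, take $i=3$ and $\alpha=\frac12$; inside $I_3$ we have $w_2=-T$ and $w_4=1-T$. Otherwise take $i=1$ and $\alpha=1$; inside $I_1$ we have $w_2=w_4=1-T$. In both cases, inside $I_i$,
\begin{equation}\label{eq:two}
w_2+w_4=2(\alpha-T),\qquad|\lambda_2w_4-\lambda_4w_2|\ge\tfrac14\max(\lambda_2,\lambda_4).
\end{equation}
Define $h\in\mathcal C$ as follows. Outside $I_i$, let $h'=g_i'$. On $I_i$, let $h'$ be the maximizer of $\int_{I_i}(\alpha-T)h'\,dt$ subject to $E_{I_i}(h)\le E_{I_i}(f)$ given by Lemma \ref{lem:lin}. Then $h$ is a test function and $E(h)\le M$.

For $j=2,4$ put $X_j=w_j(h'-f')-\lambda_jv\,(G(h')-G(f'))$ inside $I_i$. By \eqref{eq:def}, $\int_{I_i}(X_j)_+\,dt\le\log9$. By the choice of $h$ and the first part of \eqref{eq:two}, $\int_{I_i}(X_2+X_4)\,dt\ge0$. Consequently
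\[
\int_{I_i}(|X_2|+|X_4|)\,dt\le4\log9 .
\]
Now $\lambda_2X_4-\lambda_4X_2=(\lambda_2w_4-\lambda_4w_2)(h'-f')$. The second part of \eqref{eq:two} thus gives $\int_{I_i}|h'-f'|\,dt\le16\log9$. By \eqref{eq:rep}, for $x\in I_i$,
\[
h(x)-f(x)=D_i+\int_{I_i}(\one_{t<x}-T)(h'-f')\,dt\ge-16\log9 .
\]
Hence $\int e^hd\mu\ge9^{-17}S$, and $17\log9<38$.
\end{proof}

It remains to prove the elementary fact used above.

\begin{lem}\label{lem:lin}
Let $G$ be strictly convex and $m\ge0$. Let $w$ be a function on a Borel set $J$ with $\int_JG^*(rw/v)v\,dt<\infty$ for all $r>0$. Then, for some $r\ge0$, the function $u=\xi(rw/v)$ maximizes $\int_Jwu\,dt$ subject to $\int_JG(u)v\,dt\le m$. If $m>0$ and $w$ is not a.e.\ zero, then $r>0$ and the constraint is an equality.
\end{lem}

\begin{proof}
If $m=0$ or $w=0$ a.e., take $r=0$. Otherwise, note that $\xi$ is continuous and unbounded. By \eqref{eq:xi}, the map $r\mapsto\int_JG(\xi(rw/v))v\,dt$ is finite and continuous, and it goes from $0$ to $\infty$. Choose $r$ where it equals $m$. Since $u$ maximizes $rwu-vG(u)$ pointwise, it is optimal.
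\end{proof}

\section{The Gaussian measure}

\subsection{Inequality \eqref{eq:IR}: all admissible Young functions}

For $\gamma$, the measure $\sigma$ can be eliminated from the criterion.

\begin{thm}\label{th:dyadic}
Let $G$ be a Young function and $\Psi(x)=\int_0^xG^*(1/\varphi)\,d\gamma$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $A<\infty$, all $n$ and all $f$ of mean zero, $\log\int e^fd\gamma_n\le A+\int G(|\nabla f|)\,d\gamma_n$.
\item[(b)] Inequality \eqref{eq:hardy} holds for some $A<\infty$.
\item[(c)] $\sup_{b\ge1}\int_b^{2b}e^\Psi d\gamma<\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
For $G(t)=\int_0^{|t|}ds/\varphi(s)$ one has $\Psi'(x)=x-1/x+O(x^{-3})$, so $e^\Psi\varphi\asymp1/x$ at infinity. Thus (c) holds and \eqref{eq:suff} fails. Property (a) for this particular $G$ is contained in the heat flow proof of \cite{IR}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:dyadic}]
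Section \ref{sec:red} shows that (b) implies (a). For the other implications we use Theorem \ref{th:crit} with $\omega=\delta_0$, $v=\varphi$ and $\mu=\gamma|_{[0,\infty)}$.

Let $W(s)$ be the value of $G^*(y)/y$ at $y=\sqrt{2\pi}\,e^s$. This function is non-negative and non-decreasing. By \eqref{eq:hardycase}, $\Psi'(x)=W(x^2/2)$ and
\[
\sigma([a,b])=\int_{a^2/2}^{b^2/2}\big(W(s)-W(s-\log2)\big)\frac{ds}{\sqrt{2s}} .
\]
Bounding $\sqrt{2s}$ by its extreme values and telescoping, we get for $1\le a\le b$
\begin{equation}\label{eq:sig}
\sigma([b,2b])\le\frac{\Psi'(2b)}b,\qquad\sigma([a,3b])\ge\frac{\log2}{3b}\big(\Psi'(2b)-\Psi'(a)\big).
\end{equation}

Assume (a). The function $f(x)=4b\min((x-b)_+,b)$ has mean $o(1)$ and $\log\int e^fd\gamma\ge(2-o(1))b^2$ as $b\to\infty$. So $G(4b)\gamma([b,\infty))\ge1$ for large $b$, whence $G(t)\ge e^{t^2/32}$ for large $t$. By \eqref{eq:xi},
\[
\Psi'(x)\le\xi(1/\varphi(x))\le C(1+x),\qquad x\ge0 .
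\]
For $I\subset[0,\infty)$, the functions $f_I$ of \eqref{eq:fI} vanish on the negative axis and satisfy $0\le f_I'\le\xi(1/\varphi)$. Their Gaussian means are therefore bounded, and (a) together with \eqref{eq:low} gives $B<\infty$. By \eqref{eq:sig}, $\sigma([b,2b])$ is bounded for $b\ge1$, and (c) follows.

Assume (c). For $b\ge1$ we have $e^{\Psi(b)}\gamma([b,2b])\le C$. Hence $\Psi(b)\le Cb^2$ and $\Psi'(b)\le\Psi(2b)/b\le C_1b$, with $C_1\ge1$. Put $\ep=1/(16C_1)$. Call $b=2^j$ \emph{heavy} if $b\ge1/\ep$ and $\Psi(2b)\ge b^2/4$. The part of $[0,\infty)$ not covered by the intervals $[b,2b]$ with $b$ heavy has finite mass for $e^\Psi\gamma$.

If $b$ is heavy, then $\Psi'(2b)\ge b/8$ and $\Psi'(\ep b)\le b/16$. So $\sigma([\ep b,3b])\ge(\log2)/48$ by \eqref{eq:sig}. Suppose that an interval $I$ with $\sigma(I)\le1$ meets $[b,2b]$ for $N$ heavy values of $b$. All but a bounded number of the corresponding intervals $[\ep b,3b]$ lie in $I$, and they have bounded overlap. Thus $N$ is bounded in terms of $\ep$. By (c) we get $B<\infty$, which is (b).
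\end{proof}

\subsection{Inequality \eqref{eq:old}: the optimal growth}

For $0<\beta<2$ set
\[
\chi(s)=\Big(\kappa\int_0^s\Big(1+\frac{t^2}2\Big)^{1/\beta}dt\Big)^p-\frac{s^2}2,\qquad\theta_\beta=\sup_{s\ge0}\chi(s).
\]

\begin{thm}\label{th:moser}
Let $0<\beta\le2$. For all $n\ge1$ and $M\ge2$, with constants depending only on $\beta$,
\[
C_\beta(M)\asymp H_\beta(M)\asymp
\begin{cases}
\big(M/\sqrt{\log M}\,\big)^{\theta_\beta},&0<\beta<1,\\[3pt]
M^2/\log M,&\beta=1,\\[3pt]
M^{\frac2{2-\beta}}(\log M)^{-\frac{\beta(2+\beta)}{2(2-\beta)^2}},&1<\beta<2,\\[3pt]
\sqrt z\,2^z\,e^{z(z+3)/2},&\beta=2,
\end{cases}
\]
where $z>0$ solves $z^{3/2}e^z=\sqrt\pi\,M$. For $\beta<1$ one has $\frac2{2-\beta}<\theta_\beta<\infty$. The same estimates hold if the mean is replaced by the median in \eqref{eq:CMP}.
\end{thm}

\begin{remark}
Two possible inequalities are left open in \cite[Section 2.4]{BBBR}, and both fail. The first is $\int e^fd\gamma\le(\int e^{f'^2/2}d\gamma)^2$ for $f$ of mean zero. It is false with any exponent in place of $2$, since $\log C_2(M)\sim\frac12\log^2M$.

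The second is a bound on $\int e^fd\gamma$ by a non-decreasing finite function of
\[
\int\frac{e^{f'^2/2}}{(1+|f'|)\log(1+|f'|)}\,d\gamma .
\]
For large $N$ let $f$ be odd, with $f'(x)=\big(x^2+2\log(eN^{-1}\log x)\big)^{1/2}$ on $[N^{1/4},e^N]$ and $f'=1$ elsewhere on $[0,\infty)$. On that interval
\[
f'(x)=x+x^{-1}\log(eN^{-1}\log x)+O(x^{-3}\log^2N).
\]
So the gradient integral is at most $C+CN^{-1}\int_1^{e^N}dx/x=2C$. On the other hand, $u\log(u/N)$ is a primitive of $\log(eu/N)$, which gives $f(x)=x^2/2+O(\sqrt N)$ on $[e^N/2,e^N]$. Thus $\log\int e^fd\gamma\ge N-O(\sqrt N)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:moser}]
By monotonicity in $M$, we may assume that $M$ is large. For $0<r<1$ and a suitable $t_r$, the function $\exp(\max(t,t_r)^r)$ is convex and within a constant factor of $e^{t^r}$. So Section \ref{sec:red} gives $C_\beta(M)\le CH_\beta(CM)$ for $\beta<2$, and $C_2(M)\le4H_2(M)$, for the mean as well as for the median.

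It is therefore enough to bound $H_\beta$ from above. There we may restrict ourselves to non-decreasing $g$ with
\begin{equation}\label{eq:adm}
g(0)=0,\qquad\int_0^\infty e^{(g'/\kappa)^\beta-t^2/2}dt\le\sqrt{2\pi}\,M .
\end{equation}
The examples for the lower bounds will be non-decreasing and vanish at $0$, so that they serve for $H_\beta$ and for the median as well.

\smallskip
\emph{Preliminaries for $\beta<2$.} Put $q=2/(2-\beta)>1$, $L=\log M$ and $\Lambda_x=\log(M/x)$. We use Lemmas \ref{lem:point} and \ref{lem:chi}, proved below. By the first one, $g(1)^p\le CL^{2/(2+\beta)}$. So $[0,1]$ contributes $O(M)$ to $\int_0^\infty e^{g^p}d\gamma$, and $[M/e,\infty)$ contributes at most $C\int_{M/e}^\infty(M/x)^qdx=O(M)$. Hence
\begin{equation}\label{eq:up}
H_\beta(M)\le CM+C\int_1^{M/e}\exp\big\{\Lambda_x\,\chi(x/\sqrt{\Lambda_x})\big\}\,dx .
\end{equation}
For $1\le b<M$, let $f_b$ be the odd function with $f_b'(x)=\kappa(\Lambda_b+x^2/2)^{1/\beta}\one_{|x|\le b}$. Then $\int e^{(f_b'/\kappa)^\beta}d\gamma\le1+2M/\sqrt{2\pi}\le M$, and by scaling
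\begin{equation}\label{eq:down}
\int_0^\infty e^{f_b^p}d\gamma\ge\frac1{\sqrt{2\pi}}\int_0^b\exp\big\{\Lambda_b\,\chi(x/\sqrt{\Lambda_b})\big\}\,dx .
\end{equation}

\smallskip
\emph{The case $1\le\beta<2$.} Let $\nu$ be as in Lemma \ref{lem:chi} and $b=L^{1/2+1/\nu}$. The integrand in \eqref{eq:up} is at most $(M/x)^q$. On $[1,b]$ we have $\Lambda_x\ge L/2$, so there it is at most
\[
(M/x)^q\big(M^{-c}+e^{-c(b/x)^\nu}\big).
\]
Thus $H_\beta(M)\le CM^qb^{1-q}$. On $[b/2,b]$ the exponent in \eqref{eq:down} is at least $q\Lambda_b-C$, which gives the lower bound $cM^qb^{1-q}$. This is the stated order.

\smallskip
\emph{The case $\beta<1$.} Let $\theta=\theta_\beta>1$, let $s_0$ be as in Lemma \ref{lem:chi}, and put $s=x/\sqrt{\Lambda_x}$. The integrand in \eqref{eq:up} is at most
\[
(M/x)^\theta\exp\{-c\Lambda_x\min(1,(s-s_0)^2)\}.
\]
The points with $x\ge\sqrt M$ or $|s-s_0|\ge s_0/2$ contribute $O(M^{\theta-c})$. At the other points, $\Lambda_x\asymp L$, $x\asymp\sqrt L$ and $ds/dx\ge L^{-1/2}$. They contribute at most
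\[
C(M/\sqrt L)^\theta\int e^{-cL(s-s_0)^2}\sqrt L\,ds\le C(M/\sqrt L)^\theta .
\]
For the lower bound take $b=2s_0\sqrt L$. The exponent in \eqref{eq:down} is at least $\theta\Lambda_b-C$ when $|x-s_0\sqrt{\Lambda_b}|\le1$, which gives the same order.

\smallskip
\emph{The case $\beta=2$.} Here $p=1$ and $\kappa=\sqrt2$. Put $K=\sqrt{2z}\,e^z$, so that $\sqrt{2\pi}\,M=Kz$. For $x\ge0$ define $y=y(x)>0$ by
\[
ye^{y^2/2}=Ke^{x^2/2},\qquad\text{that is,}\qquad y-x=\frac{2\log(K/y)}{x+y}.
\]
Then $y$ is increasing, $y(0)=\sqrt{2z}$, $y(K)=K$, and $y(x)$ lies between $x$ and $K$. Let
\[
J(x)=\int_0^x(y(t)-t)\,dt,\qquad Q(x)=\int_0^x\frac{dt}{y(t)} .
\]
We claim that
\begin{equation}\label{eq:JQ}
Q(K)=z+O(1),\qquad J(K)=\frac{z^2}2+\Big(\frac12+\log2\Big)z+O(1).
\end{equation}
To see this, write $y=\sqrt{2z}\cosh u$. Then $x=\sqrt{2z}\,\sinh u\,\sqrt{1+\eta(u)/z}$, where $\eta(u)=\log\cosh u/\sinh^2u$. The point $x=K$ corresponds to $\cosh u_0=e^z$, so $u_0=z+\log2+O(e^{-2z})$. Both $\eta$ and $\eta^2\sinh^2$ are integrable on $(0,\infty)$. Integrating by parts,
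\[
Q(K)=1+\int_{\sqrt{2z}}^K\frac{x\,dy}{y^2}=1+\int_0^{u_0}\tanh^2u\,\sqrt{1+\eta/z}\,du=u_0+O(1),
\]
and
\begin{align*}
\frac{K^2}2-J(K)=\int_{\sqrt{2z}}^Kx\,dy&=\int_0^{u_0}(2z\sinh^2u+\log\cosh u)\,du+O(1)\\
&=z\Big(e^{2z}-\frac12-u_0\Big)+\frac{z^2}2+O(1).
\end{align*}
Since $K^2/2=ze^{2z}$, this proves \eqref{eq:JQ}. The order stated in the theorem is therefore that of $Ke^{J(K)}$.

Let $g$ satisfy \eqref{eq:adm}. The tangent line to $e^{t^2/2}$ at $t=y$ gives $g'\le y-1/y+K^{-1}e^{(g'^2-x^2)/2}$. Hence
\[
g(x)-x^2/2\le z+D(x),\qquad D=J-Q .
\]
On $[0,K]$ we have $D'\ge(\log(K/y)-1)/y\ge-e/K$. On $[K,\infty)$ we have $D'\le-(1+\log(y/K))/x$. For $x\ge3K$ one has $y\ge eK$, so $D'\le-2/x$. It follows that $\int_0^\infty e^Ddx\le CKe^{D(K)}$. By \eqref{eq:JQ}, $H_2(M)\le CKe^{J(K)}$.

For the lower bound fix a small $\delta>0$. Let $f(0)=0$, and let $f'$ equal $\sqrt{2z}$ on $(-\infty,0)$, $y$ on $[0,\delta K]$, and $0$ afterwards. On $[\delta K/2,K]$,
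\begin{equation}\label{eq:close}
0\le y-x\le x^{-1}\log(2/\delta),
\end{equation}
so $Q(K)-Q(\delta K)\to\log(1/\delta)$ as $M\to\infty$. By \eqref{eq:JQ}, if $\delta$ is a small enough absolute constant and $M$ is large,
\[
\int e^{f'^2/2}d\gamma\le\frac{e^z+1}2+\frac{K\,Q(\delta K)}{\sqrt{2\pi}}\le\frac{Kz}{\sqrt{2\pi}}=M .
\]
Since $y\le\sqrt{2z}+x$, we have $f(x)+f(-x)\le x^2/2$, so $\int f\,d\gamma\le\frac14$. By \eqref{eq:close}, $f(x)-x^2/2=J(x)\ge J(K)-\log^2(2/\delta)$ on $[\delta K/2,\delta K]$. Integrating over this interval gives the lower bound $cKe^{J(K)}$, both for $f$ and for $f-\int f\,d\gamma$.
\end{proof}

We now prove the two lemmas. Put $a=1/\beta>\frac12$, so that
\[
\frac1p=a+\frac12,\qquad p\kappa=\sqrt2,\qquad q=\frac{2a}{2a-1}.
\]
We will use the identities
\begin{equation}\label{eq:id}
\kappa\int_0^x\Big(\frac{t^2}2\Big)^adt=\Big(\frac{x^2}2\Big)^{1/p},\qquad\kappa\int_0^xa\Big(\frac{t^2}2\Big)^{a-1}dt=\frac qp\Big(\frac{x^2}2\Big)^{1/p-1}.
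\end{equation}
For fixed $M$, the term $-q\log x$ in the next lemma already appears in \cite{CMP2}. What we need is uniformity in $M$.

\begin{lem}\label{lem:point}
Let $0<\beta<2$, $M\ge1$, $x\ge1$ and $\Lambda=\log(M/x)$. There is $C=C(\beta)$ such that every non-decreasing $g$ satisfying \eqref{eq:adm} obeys
\[
g(x)^p-\frac{x^2}2\le C+\begin{cases}\Lambda\,\chi(x/\sqrt\Lambda),&\Lambda\ge1,\\ q\Lambda,&\Lambda<1.\end{cases}
\]
\end{lem}

\begin{proof}
Write $\tau=t^2/2$ and $m(t)=\big((g'(t)/\kappa)^\beta-\tau-\Lambda\big)_+$. Then $\tau+\Lambda+m\ge0$ and $g'\le\kappa(\tau+\Lambda+m)^a$. By \eqref{eq:adm}, $x^{-1}\int_0^xe^mdt\le1+\sqrt{2\pi}$. Consequently
\begin{equation}\label{eq:mom}
\int_0^xm^r\,dt\le C_r\,x\quad(r>0),\qquad\int_0^x(t/x)^{2a-2}m\,dt\le Cx .
\end{equation}
The second bound follows from the first by H\"older's inequality, as $2a-2>-1$.

Let $\Lambda\ge1$ and $R=x^2+\Lambda$. On $[0,x]$ we have $(t/x)^2R/2\le\tau+\Lambda\le R$. So the difference $(\tau+\Lambda+m)^a-(\tau+\Lambda)^a$ is at most $CR^{a-1}(t/x)^{2a-2}m$ if $a\le1$, and at most $CR^{a-1}(1+m)^a$ if $a>1$. By \eqref{eq:mom},
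\[
g(x)\le U+CxR^{a-1},\qquad U=\kappa\int_0^x(\tau+\Lambda)^adt\asymp xR^a .
\]
As $U^p\le CR$, we get $g(x)^p\le U^p(1+C/R)\le U^p+C$. By scaling, $U^p-x^2/2=\Lambda\chi(x/\sqrt\Lambda)$.

Now let $\Lambda<1$, so that $|\Lambda|\le1+\log x$. With $\ell=\Lambda+m$,
\[
(\tau+\ell)^a\le\tau^a+a\tau^{a-1}\ell+C|\ell|^a\one_{a>1}+C\tau^{a-2}\ell^2\one_{a>2}.
\]
By \eqref{eq:mom}, the integrals over $[0,x]$ of $\tau^{a-1}m$ and of the last two terms are $O(x^{2a-1})$. By \eqref{eq:id},
\[
g(x)\le\Big(\frac{x^2}2\Big)^{1/p}\Big(1+\frac{q\Lambda+C}{p\,x^2/2}\Big).
\]
We conclude with the inequality $(1+y)^p\le1+py$ for $y\ge-1$.
\end{proof}

\begin{lem}\label{lem:chi}
If $1\le\beta<2$, then $q-\chi(s)\asymp\min(1,s^{-\nu})$, where $\nu=(2-\beta)/\beta$ for $\beta>1$ and $\nu=2$ for $\beta=1$. If $\beta<1$, then $q<\theta_\beta<\infty$, and there is $s_0>0$ such that $\theta_\beta-\chi(s)\asymp\min(1,(s-s_0)^2)$.
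\end{lem}

\begin{proof}
Write $\tau=s^2/2$ and $V=\chi+\tau$, and let $\Delta(s)=V^{1/p}-(\tau+q)^{1/p}$. It has the sign of $\chi-q$, and
\[
\Delta'(s)=\kappa\big[(1+\tau)^a-\tau^{1/2}(\tau+q)^{a-1/2}\big].
\]
Since $1+\tau=\frac1{2a}\tau+(1-\frac1{2a})(\tau+q)$, the arithmetic-geometric mean inequality gives $\Delta'>0$. At infinity $\Delta'\sim\frac12\kappa a(q-1)\tau^{a-2}$. Hence $\Delta=o(\tau^{a-1/2})$, and
\[
\chi(s)-q\sim p\,\tau^{1/2-a}\Delta(s)\to0\qquad(s\to\infty).
\]
If $a\ge\frac32$, then $\Delta(\infty)=+\infty$. If $a<\frac32$, then $(\tau+q)^{1/p}=\tau^{1/p}+\frac qp\tau^{1/p-1}+o(1)$, and \eqref{eq:id} gives
\[
\Delta(\infty)=\kappa\int_0^\infty\big[(1+\tau)^a-\tau^a-a\tau^{a-1}\big]\,ds .
\]
This is negative for $a<1$, zero for $a=1$, and positive for $a>1$.

For $a\le1$ it follows that $\chi<q$ everywhere. At infinity, $q-\chi\asymp s^{1-2a}$ if $a<1$. If $a=1$, then $-\Delta\asymp1/s$ and $q-\chi\asymp s^{-2}$. This proves the first assertion.

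For $a>1$ we have $\chi(0)=0$, and $\chi$ tends to $q$ from above. So $\chi$ attains its supremum $\theta_\beta>q$ at some $s_0>0$. Now $V'=\sqrt2\,V^{1/2-a}(1+\tau)^a$. At a critical point $s>0$ of $\chi$ we have $V'=s$. With $\zeta=\tau/V$, this reads $\zeta^{1-1/(2a)}=\tau/(1+\tau)<1$. At such a point,
\[
\chi''=2a\,\zeta^{1-1/(2a)}-(2a-1)\zeta-1<0,
\]
again by the arithmetic-geometric mean inequality. Every critical point is thus a non-degenerate maximum, so $s_0$ is the only one. The second assertion follows.
\end{proof}

\section{Discrete setting}

Theorem \ref{th:crit} covers measures on $\mathbb N=\{0,1,\dots\}$. Indeed, if $v$ is constant on each $[k,k+1)$, Jensen's inequality shows that affine interpolation minimizes $E$ among the functions with given values at the integers.

Let $\lambda>0$ and $\pi(s)=e^{-\lambda}\lambda^s/\Gamma(s+1)$ for $s\ge0$. We also write $\pi$ for the Poisson measure, and $\nabla f(k)=f(k+1)-f(k)$. For $t\ge0$ define
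\[
G(t)=\int_0^t\frac{du}{\pi(\lambda e^u)} .
\]

\begin{thm}\label{th:poisson}
Let $c>0$. There is $A<\infty$ such that
\[
\log\int e^fd\pi\le A+c\int G(|\nabla f|)\,d\pi
\]
for all $f:\mathbb N\to\R$ with $f(0)=0$ if and only if $c\ge1$. The same is true under the normalization $\int f\,d\pi=0$.
\end{thm}

\begin{remark}
By \eqref{eq:GG} below and Stirling's formula,
\[
G(t)\sim\sqrt{\frac{2\pi}\lambda}\;\frac1t\,\exp\Big\{\lambda(te^t-e^t+1)-\frac t2\Big\}\qquad(t\to\infty).
\]
In \cite[Theorem 5.2]{BBBR} the integrand for $t>1$ is the much larger function $\exp\{\lambda(t+(1+2/t)\log(\lambda t))e^t\}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
Put $s=\lambda e^t$. From $\log s<\Gamma'(s+1)/\Gamma(s+1)<\log(s+1)$ we get $st<(\log G')'(t)<st+1$. In particular, $G$ extends to a Young function. As $t\to\infty$, the derivative of $G'/(st)$ is $G'(1+O(1/s))$, and that of $G'/(s^2t)$ is equivalent to $G'/s$. Hence
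\begin{equation}\label{eq:GG}
\frac{G(t)}{G'(t)}=\frac1{st}+O(s^{-2}).
\end{equation}

Let $P_k(r)$ be the value of $G^*(y)/y$ at $y=r/\pi(k)$. For $k>\lambda$ we have $\xi(1/\pi(k))=t_k:=\log(k/\lambda)$. Uniformly for $r$ in compact subsets of $(0,\infty)$ and for large $k$, we have $\xi(r/\pi(k))=t_k+o(1)$ and $rP_k'(r)=(G/G')(\xi(r/\pi(k)))$. So \eqref{eq:GG} gives
\[
P_k(1)=t_k-\frac1{kt_k}+O(k^{-2}),\qquad P_k(r)-P_k(1)=\frac{(1+o(1))\log r}{k\log k}.
\]

Apply Theorem \ref{th:crit} with $\mu=\pi$, $\omega=\delta_0$, and $v=c\,\pi(k)$ on $[k,k+1)$; the values of $v$ on the negative axis play no role. By \eqref{eq:hardycase}, $\Psi(k+1)-\Psi(k)=P_k(1/c)$. Therefore, for $n\ge2$,
\[
e^{\Psi(n)}\pi(n)\asymp\frac{R_n}{n\log n},\qquad R_n=\exp\sum_{k<n}\big(P_k(1/c)-P_k(1)\big).
\]
Also
\[
\sigma([k,k+1])=P_k(1/c)-P_k(1/(2c))\sim\frac{\log2}{k\log k}.
\]
If $c\ge1$, then $R_n\le1$. So $e^{\Psi(n)}\pi(n)$ is bounded, and it is at most $C\sigma([n,n+1])$ for large $n$. Thus $B<\infty$. If $c<1$, then $R_n\to\infty$. The intervals $I=[n,n^2]$ satisfy $\sigma(I)\to(\log2)^2<1$ and $\int_Ie^\Psi d\pi\to\infty$, so $B=\infty$.

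We turn to functions of mean zero. For the intervals just used, the functions $f_I$ of \eqref{eq:fI} satisfy $0\le\nabla f_I(k)\le C\log(k+2)$. Their means are bounded, so by \eqref{eq:low} the inequality still fails for $c<1$.

Finally let $c\ge1$, and let $f$ have mean zero and $\int G(|\nabla f|)\,d\pi<\infty$. Define $g$ by $g(0)=0$ and $\nabla g=(\nabla f)_+$, so that $f\le f(0)+g$. Since $\sum_{j>k}\pi(j)\le C\pi(k)$, Young's inequality gives
\[
f(0)=-\sum_k\nabla f(k)\sum_{j>k}\pi(j)\le G^*(C)+\int G((\nabla f)_-)\,d\pi .
\]
Applying the first part to $g$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D.~R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. \textbf{128} (1988), 385--398.

\bibitem{BBBR} A. Barki, S.~G. Bobkov, E. Bou Dagher and C. Roberto, \emph{Exponential inequalities in probability spaces revisited}, arXiv:2306.00209.

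\bibitem{BK} S. Bloom and R. Kerman, \emph{Weighted $L_\Phi$ integral inequalities for operators of Hardy type}, Studia Math. \textbf{110} (1994), 35--52.

\bibitem{BG} S.~G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{163} (1999), 1--28.

\bibitem{CC} L. Carleson and S.-Y.~A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. \textbf{110} (1986), 113--127.

\bibitem{CMP} A. Cianchi, V. Musil and L. Pick, \emph{Moser inequalities in Gauss space}, Math. Ann. \textbf{377} (2020), 1265--1312; arXiv:1907.12038.

\bibitem{CMP2} A. Cianchi, V. Musil and L. Pick, \emph{On the existence of extremals for Moser type inequalities in Gauss space}, Int. Math. Res. Not., doi:10.1093/imrn/rnaa165; arXiv:2001.02605.

\bibitem{E} A. Ehrhard, \emph{In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 317--332.

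\bibitem{IR} P. Ivanisvili and R. Russell, \emph{Exponential integrability for log-concave measures}, arXiv:2004.09704.

\bibitem{LZ} S. Li and M. Zhu, \emph{A sharp inequality and its applications}, arXiv:0710.4324.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{Mu} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\end{thebibliography}

\end{document}
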